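# Spectral duality for the multi-species ASEP by a first-word argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arita, Kuniba, Sakai and Sawabe proved that the genuine spectra of complementary sectors of the multi-species asymmetric simple exclusion process (ASEP) on a ring are exchanged by $E\mapsto -L(p+q)-E$, through an explicit bijection. We give a short, self-contained proof for the same bijection. Its injectivity is read off from a single coefficient, and surjectivity follows by symmetry. No enumeration, direct-sum decomposition, representation theory or diagonalizability is used.

## 1. The theorem

Fix $L\ge2$ and rates $p,q$, which may be any complex numbers. For a word $k=k_1\cdots k_L$ of positive integers, let $\tilde k=k_L\cdots k_1$ be its reversal. For $i\in\mathbb Z_L$, let $k^{(i)}$ be $k$ with the entries at sites $i$ and $i+1$ exchanged. The Markov matrix is

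$$
H|k\rangle=\sum_{i\in\mathbb Z_L}r_i(k)\bigl(|k^{(i)}\rangle-|k\rangle\bigr),
\qquad
r_i(k)=\begin{cases}p&k_i>k_{i+1},\\0&k_i=k_{i+1},\\q&k_i<k_{i+1}.\end{cases}
$$

A *sector* is a subset $s$ of $\Omega=\{1,\dots,L-1\}$, and $\bar s=\Omega\setminus s$ is its complement. Cutting the list $1,2,\dots,L$ after each element of $s$ divides it into *$s$-blocks*, which we number from left to right. For a permutation $w\in S_L$, written as a word, let $c_s(w)$ be the word obtained by replacing each letter by the number of its block. For example, $c_{\{1,3\}}(3142)=2132$.

Let $V_s$ be the complex vector space whose basis consists of the distinct words $|c_s(w)\rangle$. In particular, $V_\Omega$ has basis $S_L$. For $u\subseteq s$, merging species gives a surjection

$$
\varphi_{u,s}:V_s\to V_u,\qquad |c_s(w)\rangle\mapsto|c_u(w)\rangle .
$$

This map commutes with $H$, because it applies a weakly increasing function to the letters. If two neighbouring letters remain distinct, their exchange rate is unchanged. If they become equal, their bond contributes zero to both $\varphi_{u,s}H$ and $H\varphi_{u,s}$.

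Operators act on dual vectors on the right, by composition. The *genuine components* of the sector $s$ are

$$
X_s^*=V_s^*\Big/\sum_{u\subsetneq s}V_u^*\varphi_{u,s},
\qquad
Y_s=\bigcap_{u\subsetneq s}\ker\varphi_{u,s},
$$

with $X^*_\emptyset=V^*_\emptyset$ and $Y_\emptyset=V_\emptyset$. The operator $H$ acts on both. Since $Y_s$ is the annihilator of the denominator of $X_s^*$, the two spaces are dual. They therefore have the same dimension, and $H$ has the same multiset of eigenvalues on them. This multiset is the *genuine spectrum* $\operatorname{Spec}^\circ(s)$.

Regard $f\in V_\Omega^*$ as a function on $S_L$, and put

$$
\omega(f)=\sum_{w\in S_L}\operatorname{sgn}(w)f(w)\,|\tilde w\rangle\in V_\Omega .
$$

**Theorem 1** (spectral duality [1, Theorem 4.12]). *For every sector $s$, the formula*

$$
\omega^\circ([\phi])=\varphi_{s,\Omega}\,\omega(\phi\,\varphi_{\bar s,\Omega}),\qquad \phi\in V_{\bar s}^*,
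$$

*defines a linear bijection $\omega^\circ:X_{\bar s}^*\to Y_s$, and*

$$
H\,\omega^\circ(\xi)=-\omega^\circ(\xi H)-L(p+q)\,\omega^\circ(\xi)\qquad(\xi\in X^*_{\bar s}).\tag{1}
$$

*Consequently*

$$
\operatorname{Spec}^\circ(\bar s)=-L(p+q)-\operatorname{Spec}^\circ(s)
$$

*as multisets, and corresponding eigenvalues have the same Jordan block sizes.*

## 2. Previous work and what is new

Theorem 1 is the main theorem of [1]. It is reviewed in [2], and I know of no later proof in the literature. The difficult part is bijectivity, which [1] obtains in three stages:

1. The space $V_s^*$ is decomposed as a direct sum of copies of the $X_u^*$, $u\subseteq s$. The copies are chosen by lifting eigenvectors, with $H$ assumed diagonalizable. Directness of the sum is stated without a separate proof.
2. The identity $\dim X_s^*=\dim X_{\bar s}^*$ is deduced by Möbius inversion, a generating function, three lemmas on multinomial sums and a double induction (Theorem 4.9 and Appendix A).
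3. A second decomposition and a dimension count over the sectors containing $\bar s$ give bijectivity (Proposition 4.11).

Classical results can shorten this route. By MacMahon's formula, the alternating sums in stage 2 count permutations with a given descent set [3, §§1.4, 2.2]. This explains their symmetry, but leaves stages 1 and 3. As $S_L$-modules, the genuine components are the descent, or ribbon, representations. Their duality under the sign twist comes from Solomon's decomposition of the group algebra [4]. Related treatments use shellings of the Coxeter complex [5, 6] or Koszul algebras [7]. Invoking these results moves the work into a structure theorem.

**What is new** is the proof of bijectivity, Steps 3 and 4 below. One extremal argument replaces all three stages. It does not compute any dimension or establish a basis or decomposition of any genuine component. The results of stages 1 and 2 are recovered afterwards, without assuming diagonalizability.

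Steps 1 and 2 are the two sign calculations of [1, Lemma 4.10 and Theorem 4.6], and are proved here in full. Cancelling a leading term is a classical device, familiar from the straightening of Specht modules and from [4–6]. Up to signs and conventions, the functions $e_w$ of Section 4 are the basis used by Hivert and Thiéry [8].

The paper [1] also derives dynamical exponents, conditionally on its Conjecture 3.1. I make no claim about that conjecture.

## 3. Proof of Theorem 1

The *$u$-class* $[w]_u$ of $w\in S_L$ is the set of $v\in S_L$ with $c_u(v)=c_u(w)$. Its members arise from $w$ by permuting the letters of each $u$-block among themselves.

Composition with $\varphi_{u,\Omega}$ identifies $V_u^*$, compatibly with $H$, with the space $F_u$ of functions on $S_L$ that are constant on $u$-classes. Thus

$$
X_t^*=F_t/N_t,\qquad\text{where } N_t=\sum_{u\subsetneq t}F_u .
$$

Put $T_u=\varphi_{u,\Omega}\,\omega$. The map in the theorem is $[f]\mapsto T_sf$ for $f\in F_{\bar s}$. By definition,

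$$
\text{the coefficient of }|c_u(\tilde w)\rangle\text{ in }T_uf\text{ is }\sum_{v\in[w]_u}\operatorname{sgn}(v)f(v).\tag{2}
$$

### Step 1. The map is well defined and takes values in $Y_s$

Suppose $f\in F_t$ and some $j\in\Omega$ lies in neither $t$ nor $u$. Exchanging the letters $j$ and $j+1$ preserves $f$ and every $u$-class, and reverses signs. So $T_uf=0$ by (2).

Taking $u=s$ and $t\subsetneq\bar s$ gives $T_sN_{\bar s}=0$. Taking $t=\bar s$ and $u\subsetneq s$ gives $\varphi_{u,s}T_sf=T_uf=0$, so $T_sF_{\bar s}\subseteq Y_s$.

### Step 2. It reverses the spectrum

Let $w\in S_L$. Its letters are distinct, so the two opposite jumps across any bond have rates summing to $p+q$. Across the mirror image of the bond $(i,i+1)$, the jump $\widetilde{w^{(i)}}\to\tilde w$ has rate $r_i(w)$. The opposite jump therefore has rate $p+q-r_i(w)$.

Since $\operatorname{sgn}(w^{(i)})=-\operatorname{sgn}(w)$, the coefficient of $|\tilde w\rangle$ in $H\omega(f)$ is

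$$
-\operatorname{sgn}(w)\sum_{i\in\mathbb Z_L}\Bigl[r_i(w)f(w^{(i)})+\bigl(p+q-r_i(w)\bigr)f(w)\Bigr]
=-\operatorname{sgn}(w)\bigl[(fH)(w)+L(p+q)f(w)\bigr].
$$

Hence $H\omega(f)=-\omega(fH)-L(p+q)\omega(f)$. Applying $\varphi_{s,\Omega}$ gives (1).

### Step 3. It is injective

Order $S_L$ lexicographically, and put

$$
D(w)=\{j\in\Omega:\ j+1\text{ stands to the left of }j\text{ in }w\}.
$$

Exchanging an inverted pair of letters makes a word earlier. So the first member of a $u$-class is the one in which the letters of each $u$-block appear in increasing order. Likewise, the last member is the one in which they appear in decreasing order. That is,

$$
w\text{ is first in }[w]_u\iff D(w)\subseteq u,
\qquad
w\text{ is last in }[w]_u\iff D(w)\supseteq\bar u. \tag{3}
$$

The *first word* of a nonzero function $f$ is the first $w$ with $f(w)\ne0$. Given a nonzero element of $F_{\bar s}/N_{\bar s}$, **choose a representative $f$ whose first word $w$ is as late as possible.**

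Since $f$ is constant on $[w]_{\bar s}$, the word $w$ is first in that class. By (3), $D(w)\subseteq\bar s$.

Suppose this inclusion is strict. Then the indicator function $e_w$ of the class $[w]_{D(w)}$ lies in $N_{\bar s}$, and by (3) its first word is $w$. So $f-f(w)e_w$ represents the same nonzero element and has a later first word, a contradiction.

Thus $D(w)=\bar s$. By (3), $w$ is *last* in $[w]_s$. As $f$ vanishes before $w$, the sum (2) for $u=s$ reduces to the single term $\operatorname{sgn}(w)f(w)\neq0$. Hence $T_sf\ne0$.

### Step 4. It is surjective

Step 3, applied to $s$ and to $\bar s$, gives

$$
\dim X_{\bar s}^*\le\dim Y_s=\dim X_s^*\le\dim Y_{\bar s}=\dim X_{\bar s}^*.
$$

So $\omega^\circ$ is bijective. By (1), the operator $H$ on $Y_s$ is similar to $-L(p+q)-H$ on $X^*_{\bar s}$. This gives the statements about eigenvalues and Jordan blocks. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

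### 4.1. The other structural results of [1]

Step 4 has already proved the dimensional duality $\dim X_s^*=\dim X^*_{\bar s}$. The decomposition and the spectral inclusion [1, Theorem 4.5] also follow from (3). For every $w\in S_L$, let $e_w$ be the indicator function of $[w]_{D(w)}$, and put

$$
E_u=\operatorname{span}\{e_w:D(w)=u\}.
$$

**Proposition 2.** *For every sector $s$:*

1. *$F_s=\bigoplus_{u\subseteq s}E_u$, and $E_s$ maps isomorphically onto $X_s^*$. Moreover, $\dim X_s^*=\#\{w:D(w)=s\}$.*
2. *The spectrum of $H$ on $V_s$ is the union of the multisets $\operatorname{Spec}^\circ(u)$ for $u\subseteq s$, with multiplicities added. In particular, it contains the spectrum on $V_t$ whenever $t\subseteq s$.*

*Proof.* The functions $e_w$ with $D(w)\subseteq s$ lie in $F_s$. They have distinct first words, so they are linearly independent. By (3) there is one for each $s$-class, so they form a basis of $F_s$. Applying this to the proper subsets of $s$ shows that those with $D(w)\subsetneq s$ form a basis of $N_s$. This proves part 1.

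Since $E_uH\subseteq F_u=\bigoplus_{t\subseteq u}E_t$, the matrix of $H$ on $F_s$ is block triangular when the sectors are ordered by size. Its diagonal blocks are the actions on $F_u/N_u=X_u^*$. This proves part 2. ∎

Thus the genuine spectrum is what remains after removing the eigenvalues inherited from smaller sectors, for all values of $p$ and $q$.

### 4.2. Jordan blocks do occur

Take $L=4$ and the following vectors in $Y_{\{2\}}$:

$$
\alpha=|2211\rangle-|1221\rangle+|1122\rangle-|2112\rangle,
\qquad
\beta=|2121\rangle-|1212\rangle .
$$

The definition of $H$ gives

$$
H\alpha=-(p+q)\alpha+2(p-q)\beta,
\qquad
H\beta=-(p-q)\alpha-2(p+q)\beta .
$$

The characteristic polynomial of this $2\times2$ matrix has discriminant $(p+q)^2-8(p-q)^2$. At $p=2\sqrt2+1$ and $q=2\sqrt2-1$, the matrix has a double eigenvalue and is not scalar. So $H$ is not diagonalizable on $V_{\{2\}}$. It is then not diagonalizable on $V_\Omega$ either, since $V_{\{2\}}$ is a quotient of $V_\Omega$.

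Diagonalizability, which [1] conjectures for generic rates, therefore fails at some positive rates. Theorem 1 and Proposition 2 cover these rates as well.

### 4.3. Arbitrary graphs and bond rates

Steps 1, 3 and 4 do not involve $H$, so the same bijection works for other geometries. Given a number $a_{xy}$ for each ordered pair of distinct sites, define

$$
H^a|k\rangle=\sum_{(x,y):\,k_x>k_y}a_{xy}\bigl(|k^{xy}\rangle-|k\rangle\bigr),
$$

where $k^{xy}$ is $k$ with the entries at $x$ and $y$ exchanged. Put

$$
A=\sum_{x\ne y}a_{xy},\qquad a^\dagger_{xy}=a_{L+1-y,\;L+1-x}.
$$

Thus $a^\dagger$ is obtained by reversing all arrows and numbering the sites backwards.

**Proposition 3.** *For every sector $s$ and every $\xi\in X^*_{\bar s}$,*

$$
H^{a^\dagger}\omega^\circ(\xi)=-\omega^\circ(\xi H^a)-A\,\omega^\circ(\xi).
$$

*Proof.* The maps $\varphi_{u,s}$ commute with $H^a$ and $H^{a^\dagger}$, by the argument of Section 1. Let $w\in S_L$ and $w_x>w_y$. Under $H^{a^\dagger}$, the jump $\widetilde{w^{xy}}\to\tilde w$ has rate $a_{xy}$, and the opposite jump has rate $a_{yx}$. So the coefficient of $|\tilde w\rangle$ in $H^{a^\dagger}\omega(f)$ is

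$$
-\operatorname{sgn}(w)\sum_{w_x>w_y}\bigl[a_{xy}f(w^{xy})+a_{yx}f(w)\bigr]
=-\operatorname{sgn}(w)\bigl[(fH^a)(w)+Af(w)\bigr].
$$

Now apply $\varphi_{s,\Omega}$. ∎

For example, the ASEP on a segment with reflecting ends has $a^\dagger=a$. It therefore satisfies Theorem 1 with $(L-1)(p+q)$ in place of $L(p+q)$.
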